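\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\pui}[2]{#1\{\!\{#2\}\!\}}

\title[Multipartite Quantum Correlations]{Multipartite Quantum Correlations and Spectrahedral Shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the set of quantum correlations of three parties with two binary measurements each is not a spectrahedral shadow, although it is compact, convex and semialgebraic. It follows that no Bell scenario with three or more nontrivial parties has an exact description by a semidefinite program, of any size and with any auxiliary variables. The proof uses the observation of Bodirsky, Kummer and Thom that spectrahedral shadows are preserved by completely positive maps of real closed fields. We construct such a map that sends the correlations of an explicit three-qubit strategy to a point outside the quantum set.
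\end{abstract}
\maketitle

\section{Introduction}
Consider three parties, each of which chooses between two measurements. We call the outcomes of the first measurement $0,1$ and those of the second $+,-$, and we put $O=\{0,1,+,-\}$. A vector $p\in\R^{O^3}$ is a \emph{quantum behavior} if
$$p(a,b,c)=\langle\Psi,E^1_aE^2_bE^3_c\,\Psi\rangle\qquad(a,b,c\in O)$$
for a unit vector $\Psi$ and orthogonal projections $E^j_a$ on a complex Hilbert space. Here $E^j_0+E^j_1=E^j_++E^j_-=1$, and projections of different parties commute. We write $\cQ$ for the set of all quantum behaviors. This is the smallest multipartite Bell scenario, the one of Mermin's inequality \cite{mermin}. A \emph{spectrahedral shadow} is a set of the form
\begin{equation}\label{eq:shadow}
S=\Big\{p\in\R^n \;\Big|\; \exists v\in\R^m\colon A_0+\sum_{i=1}^n p_iA_i+\sum_{j=1}^m v_jB_j\succeq0\Big\}
\end{equation}
with real symmetric matrices $A_i,B_j$. These are the sets that one semidefinite program can describe exactly.

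Semidefinite programming is the standard tool for bounding quantum behaviors. Tsirelson \cite{tsirelson} showed that the correlators of two parties with binary measurements form a spectrahedral shadow. For arbitrary scenarios, Navascu\'es, Pironio and Ac\'in \cite{npa} gave a convergent hierarchy of outer approximations by spectrahedral shadows. It is natural to ask in which scenarios some finite semidefinite program is exact.

In large scenarios the answer is negative because the quantum set is not semialgebraic. Gao, Ji and Liu \cite{gjl} recently proved this for two parties with four binary measurements each. Such arguments cannot apply when every party has two binary measurements. In that case the extreme behaviors come from qubits, as shown by Masanes \cite{masanes}, so the quantum set is compact and semialgebraic. Chaturvedi \cite{chaturvedi} proved that no level of the hierarchy of \cite{npa} is exact, already for two such parties. But the failure of one hierarchy does not exclude other representations of the form \eqref{eq:shadow}. To our knowledge it was open whether $\cQ$, or its analogue for any larger number of parties, has one.

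We settle the question for all multipartite scenarios.

\begin{thm*}[see Theorem \ref{thm:main} and Corollary \ref{cor:all} below]
The set $\cQ$ is not a spectrahedral shadow. More generally, suppose that at least three parties of a Bell scenario have at least two measurements with at least two outcomes each. Then the set of quantum behaviors is not a spectrahedral shadow, in the tensor product model as well as in the commuting operator model.
\end{thm*}

In fact we exhibit a two-parameter family of three-qubit behaviors such that every spectrahedral shadow containing this family also contains a point outside $\cQ$. We make no claim about scenarios with two parties.

The first convex semialgebraic sets that are not spectrahedral shadows were found by Scheiderer \cite{scheiderer}, and Fawzi \cite{fawzi} applied his method to separable states. Our approach is the one that Bodirsky, Kummer and Thom \cite{bkt} introduced for the copositive cone. A formula as in \eqref{eq:shadow} can be read over any real closed field extension of $\R$, and it is preserved by unital $\R$-linear completely positive maps. The maps in \cite{bkt} come from functionals that are positive on the squares of a ring of monomials with rational exponents. We combine their construction with a Taylor expansion at a generic point, a device that goes back to \cite{scheiderer}.

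The proof is organized as follows. In Section \ref{sec:cp} we attach a completely positive map to every functional on $R[t,u^\Q]$ that is positive on nonzero squares. In Section \ref{sec:ring} we show that the nonnegative function
$$f=t^4-t^3+\frac{(t+u)^2}{u}\qquad(t\in\R,\ u>0)$$
is not a sum of squares, even if all roots of $u$ are allowed. This yields a functional as above that is negative on $f$. In Section \ref{sec:face} we study a face of $\cQ$ on which eight probabilities vanish. There the third party steers the other two into states of the kind used in Hardy's paradox \cite{hardy}. The zeros force the first two parties to use the same measurement angle, and we obtain a family of linear inequalities that are valid on the face. In Section \ref{sec:main} we choose one of these inequalities, with coefficients in a field of Puiseux series, whose leading term is $f$. The variable $t$ corresponds to the common angle of the first two parties and $u$ to the angle of the third. Appendix \ref{app:qubits} recalls the reduction to qubits.

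\section{Completely positive maps}\label{sec:cp}
All real closed fields in this paper contain $\R$. For a semialgebraic set $S\subseteq\R^n$ and a real closed field $F$, we write $S(F)\subseteq F^n$ for the set defined by the same formula. We refer to \cite{bcr} for the Tarski principle and for basic facts on real closed fields.

\begin{Def}
Let $F$ and $H$ be real closed fields. An $\R$-linear map $L\colon F\to H$ is \emph{completely positive} if applying $L$ to the entries of a positive semidefinite symmetric matrix over $F$, of any size, always gives a positive semidefinite matrix over $H$.
\end{Def}

The next lemma is the observation from \cite[\S2]{bkt}, in a homogeneous form.

\begin{lem}\label{lem:preserve}
Let $S\subseteq\R^n$ be a spectrahedral shadow and $L\colon F\to H$ completely positive. Let $q\in F^n$ and $N\in F$ satisfy $N>0$, $L(N)>0$ and $q/N\in S(F)$. Then $L(q)/L(N)\in S(H)$.
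\end{lem}

\begin{proof}
Write $S$ as in \eqref{eq:shadow}. After multiplying the matrix inequality by $N$, we find $v\in F^m$ with $NA_0+\sum_iq_iA_i+\sum_jv_jB_j\succeq0$. The matrices $A_i,B_j$ are real, so applying $L$ gives
$$L(N)A_0+\sum_iL(q_i)A_i+\sum_jL(v_j)B_j\succeq0.$$
Now divide by $L(N)$.
\end{proof}

For a real closed field $R$, let $R[t,u^\Q]$ be the ring of finite $R$-linear combinations of the monomials $t^ku^r$ with $k\in\Z_{\geq0}$ and $r\in\Q$. We call an $R$-linear functional $T\colon R[t,u^\Q]\to R$ \emph{positive definite} if $T(g^2)>0$ for all $g\neq0$. For a commutative ring $A$ we denote by
$$\pui{A}{\epsilon}=\bigcup_{n\geq1}A((\epsilon^{1/n}))$$
the ring of Puiseux series over $A$. If $A$ is a real closed field, then so is $\pui{A}{\epsilon}$, and a nonzero series has the sign of its lowest coefficient.

For the rest of this section we fix a real closed field $R$, a positive definite functional $T$ and an element $x\in R\setminus\R$. Then $x$ is transcendental over $\R$. Let $F_0$ be the real closure of $\R(x)$ in $R$, and put
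$$F=\pui{F_0}{z},\qquad H=\pui{R}{\epsilon},\qquad \cP=\pui{R[t,u^\Q]}{\epsilon}.$$
Thus $F$ and $H$ are real closed fields, and $H$ is a subring of $\cP$.

\begin{lem}\label{lem:phi}
There is a homomorphism of $\R$-algebras $\Phi\colon F\to\cP$ with
$$\Phi(x)=x+(1-x)\epsilon t\qquad\text{and}\qquad\Phi(z)=\epsilon^4u.$$
\end{lem}

\begin{proof}
Since $F_0$ is algebraic over $\R(x)$, the derivation $d/dx$ extends to an $\R$-linear derivation $\partial$ of $F_0$. By the Leibniz rule,
$$\Phi_0(a)=\sum_{k\geq0}\frac{\partial^k(a)}{k!}\,\big((1-x)\epsilon t\big)^k$$
defines a homomorphism of $\R$-algebras $F_0\to R[t][[\epsilon]]$. We put
$$\Phi\Big(\sum_ra_rz^r\Big)=\sum_r\Phi_0(a_r)\,\epsilon^{4r}u^r.$$
The exponents $r$ are bounded below and have a common denominator. Hence each power of $\epsilon$ receives only finitely many contributions, and $\Phi$ is a well-defined homomorphism.
\end{proof}

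Let $\widehat T\colon\cP\to H$ be the map that applies $T$ to every coefficient of a series. It is $H$-linear because $T$ is $R$-linear.

\begin{thm}\label{thm:cp}
The map $L=\widehat T\circ\Phi\colon F\to H$ is completely positive, and $L(a)>0$ for every $a>0$.
\end{thm}

\begin{proof}
Let $0\neq g\in\cP$ have lowest term $g_0\epsilon^r$. Then $\widehat T(g^2)$ has lowest term $T(g_0^2)\epsilon^{2r}$, so $\widehat T(g^2)>0$. Since $F$ is a field, $\Phi$ is injective. This gives $L(a)=\widehat T(\Phi(\sqrt a)^2)>0$ for $a>0$.

Now let $A$ be a positive semidefinite $k\times k$ matrix over $F$, and write $A=B^\top B$ with $B=(b_{ij})$ over $F$. For $h\in H^k$ the $H$-linearity of $\widehat T$ gives
$$h^\top L(A)\,h=\sum_i\widehat T\Big(\big(\textstyle\sum_j\Phi(b_{ij})h_j\big)^2\Big)\geq0.\qedhere$$
\end{proof}

\begin{rem}
If one omits the Taylor expansion and sends $z$ to $\epsilon u$, then $L$ multiplies the coefficient of $z^r$ by $T(u^r)$. These are the maps of \cite[\S2]{bkt} for the value group $\Q$.
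\end{rem}

\section{The ring $\R[t,u^\Q]$}\label{sec:ring}
Throughout the paper we write
$$G(t)=t^4-t^3+2t=t(t+1)(t^2-2t+2)$$
and
\begin{equation}\label{eq:f}
f=G(t)+u+\frac{t^2}{u}=t^4-t^3+\frac{(t+u)^2}{u}\in\R[t,u^\Q].
\end{equation}

\begin{rem}\label{rem:nonneg}
Let $t$ and $u>0$ be elements of a real closed field. If $t\notin[-1,0]$, then $G(t)\geq0$ by the factorization of $G$. If $t\in[-1,0]$, then $f(t,u)\geq0$ by the second expression in \eqref{eq:f}. In particular, $f$ is nonnegative for $u>0$.
\end{rem}

\begin{prop}\label{prop:notsos}
The element $f$ is not a sum of squares in $\R[t,u^\Q]$.
\end{prop}

\begin{proof}
Extreme terms cannot cancel in a sum of squares. More precisely, if $a_1,\dots,a_m\in\R[u^\Q]$ are not all zero, then the smallest exponent of $\sum_ja_j^2$ is twice the smallest exponent that occurs in some $a_j$. The same holds for the largest exponent, and for the degree in $t$ of elements of $\R[t,u^\Q]$.

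Assume that $f=\sum_jg_j^2$. Then $g_j=a_j+b_jt+c_jt^2$ with $a_j,b_j,c_j\in\R[u^\Q]$. The coefficients of $t^4$ and $t^0$ give $\sum_jc_j^2=1$ and $\sum_ja_j^2=u$. Therefore $c_j\in\R$ and $a_j\in\R\cdot u^{1/2}$. The coefficient of $t^2$ now gives
$$\sum_jb_j^2=u^{-1}-2\sum_ja_jc_j=u^{-1}-\lambda u^{1/2}$$
for some $\lambda\in\R$. So all exponents of the $b_j$ lie in $[-\frac12,\frac14]$.

We substitute $t=-u$. All exponents of
$$g_j(-u,u)=a_j-b_ju+c_ju^2$$
lie in $[\frac12,\frac54]\cup\{2\}$. On the other hand,
$$\sum_jg_j(-u,u)^2=f(-u,u)=u^3+u^4,$$
so the exponent $\frac32$ must occur in some $g_j(-u,u)$. This is a contradiction.
\end{proof}

A commutative ring is \emph{real reduced} if a sum of squares in it vanishes only when all summands vanish. We use the following separation theorem, which goes back to Netzer and Thom \cite{nt}.

\begin{thm}[{\cite[Corollary A.3]{bkt}}]\label{thm:sep}
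Let $A$ be a real reduced commutative $\R$-algebra, and suppose that $b\in A$ is not a sum of squares. Then there are a real closed field $R\supseteq\R$ and an $R$-linear map $R\otimes_\R A\to R$ that is nonnegative on squares and negative on $1\otimes b$.
\end{thm}

\begin{cor}\label{cor:T}
There are a real closed field $R\neq\R$ and a positive definite functional $T\colon R[t,u^\Q]\to R$ with $T(f)<0$.
\end{cor}

\begin{proof}
A nonzero element of $\R[t,u^\Q]$ defines a nonzero analytic function on $\R\times\R_{>0}$. In particular, this ring is real reduced. By Proposition \ref{prop:notsos} and Theorem \ref{thm:sep} there is a functional $T_1\colon R[t,u^\Q]\to R$ that is nonnegative on squares and satisfies $T_1(f)<0$.

A functional is nonnegative on squares, respectively positive definite, if and only if its Gram matrices on all finite sets of monomials are positive semidefinite, respectively positive definite. Both properties therefore survive an extension of the real closed ground field. So we may assume $R\neq\R$. For the same reason, the positive definite functional
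$$T_0(g)=\int_0^1\!\!\int_1^2g(t,u)\,du\,dt$$
on $\R[t,u^\Q]$ remains positive definite over $R$. We take $T=T_1+\eta T_0$ with $\eta\in R_{>0}$ so small that $T(f)<0$.
\end{proof}

\section{A face of the quantum set}\label{sec:face}
In this section we work over $\R$, and we abbreviate $\bar y=1-y$.

\begin{Def}
A \emph{qubit strategy} consists of angles $\theta_1,\theta_2,\theta_3\in[0,\frac\pi2]$ and a vector $\Psi\in\R^2\otimes\R^2\otimes\R^2$. We write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. In the $j$-th tensor factor we use the vectors
$$e_0=(1,0),\qquad e_1=(0,1),\qquad e_+=(c_j,s_j),\qquad e_-=(-s_j,c_j).$$
The \emph{table} of the strategy is the vector $p\in\R^{O^3}$ with entries
$$p(a,b,c)=\langle e_a\otimes e_b\otimes e_c,\Psi\rangle^2.$$
\end{Def}

We do not require $\Psi$ to be a unit vector. The set $\cQ$ is the convex hull of the tables with $\|\Psi\|=1$, see Proposition \ref{prop:qubits}.

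For $c\in O$ let $\Psi_c\in\R^2\otimes\R^2$ be the contraction of $\Psi$ with $e_c$ in the third factor. Then $p(a,b,c)=\langle e_a\otimes e_b,\Psi_c\rangle^2$ and
\begin{equation}\label{eq:steer}
\Psi_0=c_3\Psi_+-s_3\Psi_-.
\end{equation}
We write vectors in $\R^2\otimes\R^2$ as $w=(w_{00},w_{01},w_{10},w_{11})$. The face of $\cQ$ that we study is defined by the equations
\begin{align}
p(0,0,-)=p(1,-,-)=p(-,1,-)&=0,\label{eq:Z1}\\
p(0,0,+)=p(0,1,+)=p(1,0,+)&=0,\label{eq:Z2}\\
p(+,1,0)=p(1,+,0)&=0.\label{eq:Z3}
\end{align}

The equations \eqref{eq:Z1} are those of Hardy's paradox \cite{hardy} for the vector $\Psi_-$. We first record an inequality that they imply. For $x\in[0,1]$ define the linear form
$$h_x(p)=\bar x^3\,p(1,1,-)+x^2\big(p(-,0,-)+p(0,-,-)\big)-(1+x)\,p(-,-,-)$$
and the polynomial
\begin{equation}\label{eq:C}
C_x(y)=\bar x^3y^2+2x^2\bar y^2y-(1+x)\bar y^2y^2=(y-x)^2\,y\,\big(2-(1+x)y\big).
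\end{equation}
The second equality is checked by expanding. It shows that $C_x\geq0$ on $[0,1]$.

\begin{lem}\label{lem:hardy}
Let $x\in[0,1]$, and let $p$ be the table of a qubit strategy that satisfies \eqref{eq:Z1}. Then $h_x(p)\geq0$. If moreover $\theta_1=\theta_2$ and $\Psi_-=\lambda\,(0,c_1s_1,c_1s_1,s_1^2)$, then $h_x(p)=\lambda^2C_x(s_1^2)$.
\end{lem}

\begin{proof}
For $w=\Psi_-$ the equations \eqref{eq:Z1} read
\begin{equation}\label{eq:w}
w_{00}=0,\qquad s_2w_{10}=c_2w_{11},\qquad s_1w_{01}=c_1w_{11}.
\end{equation}
Put $y_j=s_j^2$. For $w=\lambda\,(0,c_1s_2,s_1c_2,s_1s_2)$ one computes
\begin{align*}
p(1,1,-)&=\lambda^2y_1y_2,& p(-,0,-)&=\lambda^2\bar y_1\bar y_2y_1,\\
p(-,-,-)&=\lambda^2\bar y_1\bar y_2y_1y_2,& p(0,-,-)&=\lambda^2\bar y_1\bar y_2y_2.
\end{align*}
This gives the second claim.

For the first claim we may assume $p(-,-,-)>0$. If $s_1=0$, then $e_-=e_1$ in the first factor, so $p(-,-,-)=p(1,-,-)=0$. Hence $s_1\neq0$, and in the same way $s_2\neq0$. By \eqref{eq:w} the vector $w$ then has the form above, and $0<y_1,y_2<1$. Let $y=\frac12(y_1+y_2)$. We have $\bar y_1\bar y_2\leq\bar y^2$ and $\frac1{y_1}+\frac1{y_2}\geq\frac2y$. Therefore
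\begin{align*}
\frac{h_x(p)}{p(-,-,-)}&=\frac{\bar x^3}{\bar y_1\bar y_2}+x^2\Big(\frac1{y_1}+\frac1{y_2}\Big)-(1+x)\\
&\geq\frac{\bar x^3}{\bar y^2}+\frac{2x^2}{y}-(1+x)=\frac{C_x(y)}{\bar y^2y^2}\geq0.\qedhere
\end{align*}
\end{proof}

Now we introduce the family of behaviors mentioned in the introduction.

\begin{Def}\label{def:family}
Let $y\in[0,1]$ and $z>0$. Choose the angles so that $s_1^2=s_2^2=y$ and $s_3^2/c_3^2=z$, and write $c=c_1$ and $s=s_1$. We denote by $q_{y,z}$ the table of the qubit strategy with
$$\Psi=\frac1{c_3}\,(0,0,0,1)\otimes e_++\frac1{s_3}\,(0,cs,cs,s^2)\otimes e_-.$$
We put $N_{y,z}=\|\Psi\|^2$, so that $q_{y,z}/N_{y,z}\in\cQ$.
\end{Def}

Both $q_{y,z}$ and $N_{y,z}$ are semialgebraic functions of $(y,z)$. For this strategy \eqref{eq:steer} gives $\Psi_0=(0,-cs,-cs,c^2)$. It is then immediate that $q=q_{y,z}$ satisfies \eqref{eq:Z1}--\eqref{eq:Z3}. Since $c_3^{-2}=1+z$, we also find
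\begin{equation}\label{eq:values}
\begin{gathered}
q(1,1,0)=\bar y^2,\qquad q(0,1,0)=\bar yy,\qquad q(+,0,0)=\bar yy^2,\\
q(+,+,0)=\bar y^2y^2,\qquad q(1,1,+)=1+z.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:classify}
Let $p$ be the table of a qubit strategy that satisfies \eqref{eq:Z1}--\eqref{eq:Z3}. Then one of the following holds.
\begin{enumerate}
\item $\Psi_0=0$.
\item $\theta_1=\theta_2=\theta_3=0$ and $\Psi_0=\Psi_+=(0,0,0,m)$ for some $m\in\R$.
\item $p=m^2q_{y,z}$ for some $m\in\R$, $y\in[0,1]$ and $z>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Z2} we have $\Psi_+=(0,0,0,\mu)$ for some $\mu\in\R$. Put $m=c_3\mu$ and $w=s_3\Psi_-$. Then $w$ satisfies \eqref{eq:w}, and $\Psi_0=(0,0,0,m)-w$ by \eqref{eq:steer}. The equations \eqref{eq:Z3} therefore read
$$c_1w_{01}+s_1w_{11}=s_1m,\qquad c_2w_{10}+s_2w_{11}=s_2m.$$
Together with \eqref{eq:w} they give the coordinates of $(w_{01},w_{11})$ and of $(w_{10},w_{11})$ in orthonormal bases $e_+,e_-$. We obtain
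\begin{equation}\label{eq:solved}
(w_{01},w_{11})=s_1m\,(c_1,s_1),\qquad (w_{10},w_{11})=s_2m\,(c_2,s_2).
\end{equation}
If $m=0$, then $w=0$ and we are in case (1).

Let $m\neq0$, so that $c_3\neq0$. Comparing the two values of $w_{11}$ in \eqref{eq:solved} gives $\theta_1=\theta_2$. Hence $w=m\,(0,c_1s_1,c_1s_1,s_1^2)$. If $s_3=0$, then $w=0$, so $s_1=0$ and we are in case (2). Otherwise $\Psi_+=(0,0,0,m)/c_3$ and $\Psi_-=w/s_3$. Then $\Psi$ is $m$ times the vector from Definition \ref{def:family}, and we are in case (3).
\end{proof}

The polynomials $\bar y^2$, $\bar yy$, $\bar yy^2$, $\bar y^2y^2$ form a basis of the space of polynomials of degree at most four that vanish at $y=1$. So for every polynomial $P$ of degree at most four there are unique $k_1,\dots,k_4$, depending linearly on $P$, with
$$P(y)-P(1)=k_1\bar y^2+k_2\bar yy+k_3\bar yy^2+k_4\bar y^2y^2.$$
We define the linear form
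$$\ell_P(p)=k_1p(1,1,0)+k_2p(0,1,0)+k_3p(+,0,0)+k_4p(+,+,0)+P(1)\,p(1,1,+).$$
By \eqref{eq:values}, Lemma \ref{lem:hardy} and $s_3^{-2}=1+z^{-1}$, we have for every $\kappa\in\R$
\begin{equation}\label{eq:onfamily}
(\ell_P+\kappa h_x)(q_{y,z})=P(y)+zP(1)+\kappa\,(1+z^{-1})\,C_x(y).
\end{equation}

\begin{prop}\label{prop:valid}
Let $x\in[0,1]$ and $\kappa\geq0$. Let $P$ be a polynomial of degree at most four such that
\begin{equation}\label{eq:hyp}
P(y)+zP(1)+\kappa\,z^{-1}C_x(y)\geq0\qquad\text{for all $y\in[0,1]$ and $z>0$.}
\end{equation}
Then $(\ell_P+\kappa h_x)(p)\geq0$ for every $p\in\cQ$ that satisfies \eqref{eq:Z1}--\eqref{eq:Z3}.
\end{prop}

\begin{proof}
Write $p$ as a convex combination, with positive weights, of tables of qubit strategies. Tables have nonnegative entries, so each of them satisfies \eqref{eq:Z1}--\eqref{eq:Z3}. We may therefore assume that $p$ itself is such a table.

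Letting $z\to\infty$ in \eqref{eq:hyp} shows $P(1)\geq0$. Putting $y=0$ and letting $z\to0$ shows $P(0)\geq0$, because $C_x(0)=0$. We go through the cases of Lemma \ref{lem:classify}. In case (1) we have $\ell_P(p)=P(1)\,p(1,1,+)\geq0$. In case (2) we have $\ell_P(p)=m^2(k_1+P(1))=m^2P(0)\geq0$. In both cases the claim follows from Lemma \ref{lem:hardy}. In case (3) it follows from \eqref{eq:onfamily}, \eqref{eq:hyp} and $C_x(y)\geq0$.
\end{proof}

\section{Separating $\cQ$ from spectrahedral shadows}\label{sec:main}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $J\subseteq(0,1)$ be a nonempty open interval and $\delta>0$. Let $S\subseteq\R^{O^3}$ be a spectrahedral shadow that contains $q_{y,z}/N_{y,z}$ for all $y\in J$ and $0<z<\delta$. Then $S$ is not contained in $\cQ$. In particular, $\cQ$ is not a spectrahedral shadow.
\end{thm}

\begin{proof}
Let $R$ and $T$ be as in Corollary \ref{cor:T}. Since $R\neq\R$, we can choose $x\in J(R)\setminus\R$. Let $F$, $H$, $\cP$, $\Phi$ and $L=\widehat T\circ\Phi$ be as in Section \ref{sec:cp}.

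\emph{A point of $S(H)$.} In the field $F$ we have $x\in J(F)$ and $0<z<\delta$. Let $q=q_{x,z}\in F^{O^3}$ and $N=N_{x,z}\in F$. By the Tarski principle, $q/N\in S(F)$ and $q$ satisfies \eqref{eq:Z1}--\eqref{eq:Z3}. By Theorem \ref{thm:cp} and Lemma \ref{lem:preserve}, we have $L(N)>0$ and
$$p^*=L(q)/L(N)\in S(H).$$
The point $p^*$ also satisfies \eqref{eq:Z1}--\eqref{eq:Z3}.

Assume that $S\subseteq\cQ$. Then Proposition \ref{prop:valid} holds with $S$ in place of $\cQ$. This is a first-order statement in $x$, $\kappa$, $p$ and the coefficients of $P$, so it holds over $H$ as well. We will find $P$ and $\kappa$ over $H$ that satisfy its hypothesis, but for which $(\ell_P+\kappa h_x)(p^*)<0$.

\emph{The inequality.} Write $W(y)=y\,(2-(1+x)y)$, so that $C_x(y)=(y-x)^2W(y)$. Define
$$\omega=1-\epsilon+2\epsilon^3,\qquad \nu=(x-\epsilon)\big(2-(1+x)x\big).$$
Both are positive units of $R[[\epsilon]]$, with constant terms $1$ and $W(x)$. We put
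$$P(y)=G\Big(\frac{y-x}{\bar x\epsilon}\Big),\qquad \kappa=\frac{\epsilon^2}{\omega\,\nu\,\bar x^2}>0.$$
Note that $P(1)=G(\epsilon^{-1})=\omega\epsilon^{-4}>0$.

We verify \eqref{eq:hyp} over $H$. Let $y_0,z_0\in H$ with $0\leq y_0\leq1$ and $z_0>0$. Put $t_0=(y_0-x)/(\bar x\epsilon)$ and $u_0=z_0P(1)>0$. Then
\begin{equation}\label{eq:check}
P(y_0)+z_0P(1)+\kappa\,z_0^{-1}C_x(y_0)=G(t_0)+u_0+\frac{t_0^2}{u_0}\cdot\frac{W(y_0)}{\nu}.
\end{equation}
We have $W(y_0)\geq0$. If $t_0\notin[-1,0]$, then all three terms on the right are nonnegative by Remark \ref{rem:nonneg}. If $t_0\in[-1,0]$, then $x-\epsilon\leq y_0\leq x$ and hence $W(y_0)\geq\nu$. In this case \eqref{eq:check} is at least $f(t_0,u_0)$, which is nonnegative by Remark \ref{rem:nonneg}. So \eqref{eq:hyp} holds, and we conclude that
\begin{equation}\label{eq:nonneg}
(\ell_P+\kappa h_x)(p^*)\geq0.
\end{equation}

\emph{The violation.} The linear form $\ell_P+\kappa h_x$ has coefficients in $H$, and $\widehat T$ is $H$-linear. Therefore
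$$(\ell_P+\kappa h_x)(L(q))=\widehat T\big((\ell_P+\kappa h_x)(\Phi(q))\big).$$
The entries of $q_{y,z}$ that occur in this linear form are real polynomials in $y$, $z$ and $z^{-1}$, by \eqref{eq:values} and the proof of Lemma \ref{lem:hardy}. The corresponding entries of $\Phi(q)$ are the values of these polynomials at
$$Y=\Phi(x)=x+\bar x\epsilon t\qquad\text{and}\qquad Z=\Phi(z)=\epsilon^4u.$$
Since \eqref{eq:onfamily} is an identity of Laurent polynomials, we obtain in $\cP$
\begin{align*}
(\ell_P+\kappa h_x)(\Phi(q))&=P(Y)+ZP(1)+\kappa\,(1+Z^{-1})\,C_x(Y)\\
&=G(t)+\omega u+(\epsilon^4+u^{-1})\,t^2\,\frac{W(Y)}{\omega\nu}.
\end{align*}
Both $\omega$ and $W(Y)/\nu$ are power series in $\epsilon$ with constant term $1$. So the last expression is a power series in $\epsilon$ with constant term $G(t)+u+t^2/u=f$. Its image under $\widehat T$ has constant term $T(f)<0$ and is therefore negative. As $L(N)>0$, this contradicts \eqref{eq:nonneg}.
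\end{proof}

For an arbitrary Bell scenario, let $\cC_q$ be the set of behaviors that come from projective measurements on a tensor product of finite-dimensional Hilbert spaces. Let $\cC_{qc}$ be the set of behaviors that come from commuting projective measurements on one Hilbert space. These two sets differ in general, and $\cC_q$ need not be closed \cite{slofstra}. The following corollary does not depend on which model is chosen.

\begin{cor}\label{cor:all}
Consider a Bell scenario in which at least three parties have at least two measurements with at least two outcomes each. Then no set $\cC$ with $\cC_q\subseteq\cC\subseteq\cC_{qc}$ is a spectrahedral shadow.
\end{cor}

\begin{proof}
Select three such parties and two such measurements for each of them. Split the outcomes of every selected measurement into two nonempty groups, and fix one measurement for every other party. Summing probabilities over the groups and over the outcomes of the other parties defines a linear map $\pi$ with $\pi(\cC_{qc})\subseteq\cQ$.

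By Proposition \ref{prop:qubits}, every point of $\cQ$ has a finite-dimensional tensor product realization. We extend it to the larger scenario by using one outcome from each group and giving constant answers to all other measurements. This shows $\cQ\subseteq\pi(\cC_q)$, and hence $\pi(\cC)=\cQ$. Linear images of spectrahedral shadows are spectrahedral shadows, so the claim follows from Theorem \ref{thm:main}.
\end{proof}

We close with a consequence for proofs of quantum bounds by sums of squares. Let $\fB$ be the universal unital $C^*$-algebra generated by projections $E^j_a$ with the relations from the introduction. A \emph{Bell operator} is a real linear combination of the products $E^1_aE^2_bE^3_c$.

\begin{cor}\label{cor:sos}
For every finite-dimensional subspace $U\subseteq\fB$ there is a positive Bell operator that is not of the form $\sum_ig_i^*g_i$ with all $g_i\in U$.
\end{cor}

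\begin{proof}
Let $V\subseteq\fB$ be spanned by the Bell operators and the products $g^*g'$ with $g,g'\in U$. Consider the hermitian functionals $\varphi$ on $V$ with $\varphi(1)=1$ and $\varphi(g^*g)\geq0$ for all $g\in U$. The vectors $(\varphi(E^1_aE^2_bE^3_c))_{a,b,c}$ form a spectrahedral shadow that contains $\cQ$. By Theorem \ref{thm:main}, some such $\varphi$ gives a vector outside $\cQ$.

The set $\cQ$ is compact and convex, and $1$ is a Bell operator. Separating this vector from $\cQ$ therefore yields a Bell operator $B$ with $\varphi(B)<0$ on which all states of $\fB$ are nonnegative. Then $B$ is positive, and it is not a sum of elements $g^*g$ with $g\in U$.
\end{proof}

\begin{rem}
If $U$ is spanned by the words of bounded length in the projections, then Corollary \ref{cor:sos} concerns a level of the hierarchy of \cite{npa}, which is the situation studied for two parties in \cite{chaturvedi}. In Corollary \ref{cor:sos} the space $U$ may also contain roots, or any other continuous functions, of self-adjoint expressions in the measurements.
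\end{rem}

\appendix

\section{Reduction to qubits}\label{app:qubits}
The following is well known. It rests on the structure of a pair of projections \cite{halmos}, and it appears in the context of Bell scenarios in \cite{masanes}. We include a proof in the form that we need.

\begin{prop}\label{prop:qubits}
The set $\cQ$ is the convex hull of the tables of qubit strategies with $\|\Psi\|=1$. In particular, $\cQ$ is compact and semialgebraic, and each of its points has a realization on a tensor product of three finite-dimensional Hilbert spaces.
\end{prop}

\begin{proof}
These tables form a compact semialgebraic set. By Carath\'eodory's theorem, so does their convex hull $K$. Taking direct sums for each party shows that every point of $K$ has a finite-dimensional tensor product realization. In particular, $K\subseteq\cQ$.

Conversely, $\cQ$ is the image of the state space of $\fB$ under a continuous affine map. By the Krein--Milman theorem it suffices to show that a unit vector in an irreducible representation of $\fB$ gives a point of $K$.

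Fix such a representation and a party $j$, and write $E=E^j_0$ and $E'=E^j_+$. The operator $(E-E')^2$ commutes with $E$, with $E'$ and with the projections of the other parties. So it is a scalar $y\in[0,1]$. This gives
$$EE'E=\bar y\,E,\qquad (1-E)E'(1-E)=y\,(1-E).$$
Suppose first that $0<y<1$. Then $D=(y\bar y)^{-1/2}(1-E)E'E$ satisfies $D^*D=E$ and $DD^*=1-E$. Hence $E$ and $E'$ generate a copy of the complex $2\times2$ matrices, in which they are the projections onto $e_0$ and $e_+$ for the angle with $s_j^2=y$. If $y\in\{0,1\}$, then $E'\in\{E,1-E\}$. Both projections are then central and thus scalar.

By irreducibility, the Hilbert space is a tensor product with one factor $\C^2$ for each party of the first kind. A party of the second kind gives constant answers. We simulate it by a qubit in the state $e_0$ or $e_1$ with angle $0$ or $\frac\pi2$. Finally, all vectors $e_a$ are real. So the behavior of a complex unit vector is the sum of the tables of its real and imaginary parts, and this sum lies in $K$.
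\end{proof}

\end{document}
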